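# Order of the phase transition in the noisy $q$-voter model on sparse networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without a closure approximation, the order of the phase transition in the $q$-voter model with independence or anticonformity on sparse, locally tree-like networks. The networks consist of finitely many classes of agents, have large but finite degrees and contain no pronounced communities. We prove that the system reaches a stationary state whose magnetization is a zero of one analytic effective force, and we compute this force to second order in the inverse degree. With anticonformity the transition is continuous for every $q$. With independence it is continuous for $q\le4$ and discontinuous for $q\ge6$. For $q=5$ the order depends on the network, and we give an explicit criterion. The transition is continuous on regular and uncorrelated networks, but on a bipartite network with degrees $k_1\le k_2$ it becomes discontinuous at $k_2=3k_1+O(1)$. The known rule "continuous for $q\le5$" is therefore not universal.

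## I. Introduction

Microscopic models of opinion dynamics are often used to ask whether a majority fades gradually or collapses abruptly as nonconformity grows [1]. An abrupt collapse brings hysteresis, so the distinction matters for any social interpretation. One would like to know how far the answer depends on the design of the model and on the approximation used to solve it.

The $q$-voter model [2] is a standard setting for this question. Nyczka, Sznajd-Weron and Cisło [3] added two kinds of nonconformity to it and analyzed it on a complete graph. They found a continuous transition for all $q$ under anticonformity. Under independence they found a continuous transition for $q\le5$ and a discontinuous one for $q\ge6$.

On sparse networks the model has been studied by simulation and by the pair approximation, both for independence [4–6] and for anticonformity [7,8]. When the group of influence is drawn without repetition, this approximation involves only the mean degree and, at large degree, repeats the classification of Ref. [3]. When repetition is allowed, other moments of the degree distribution appear [5,6]. More detailed closures also exist [9]. These methods come without error bounds, and at small degree the pair approximation sometimes predicts a type of transition that simulations do not show [8]. We know of no proof of the order of the transition for this model on a sparse network.

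Here we give such a proof for networks of large, finite degree. The value $q=5$ is the delicate one. The cubic term of the effective force vanishes there on the complete graph, and it still vanishes at first order in the inverse degree. Its sign is decided at second order, which is where the pair approximation stops being exact. We compute this term and find that degree correlations can reverse its sign. Two networks with the same mean degree can thus have transitions of different order.

Our variables are a version of the tree cumulants of Zwiernik and Smith [10]. Controlling a hierarchy of correlations in a weighted norm is familiar from mean-field limits [11], and the elimination of fast variables is a standard idea. A large-degree analysis of noiseless majority dynamics on trees, by a different method, is given in Ref. [12].

Section II defines the model. Section III derives exact evolution equations and bounds them for all times. Section IV reduces the stationary problem to one equation, and Sec. V classifies the transitions. Section VI computes the coefficient that settles $q=5$. Section VII contains the conclusions.

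## II. Model

We use equitable networks [13]. The agents belong to finitely many classes, and each agent of class $a$ has exactly $d_{aa'}$ neighbors in class $a'$. We write

$$d_a=\sum_{a'}d_{aa'},\qquad Q_{aa'}=d_{aa'}/d_a,\qquad e_a=1/d_a,\qquad k=\min_a d_a .$$

The mixing matrix $Q$ is assumed irreducible. It is reversible with respect to $\pi_a$, the fraction of link ends in class $a$. Put $\langle f\rangle=\sum_a\pi_af_a$. Then $\varepsilon=\langle e\rangle$ is the inverse mean degree. We decompose $e=\sum_\rho e^{(\rho)}$ along the eigenvalues $\rho$ of $Q$ and set $s_\rho=\langle (e^{(\rho)})^2\rangle$, so that $s_1=\varepsilon^2$.

Regular networks have one class. In uncorrelated networks $Q_{aa'}=\pi_{a'}$, and the only eigenvalue besides $1$ is $0$. In biregular networks, which are bipartite with degrees $k_1$ and $k_2$ on the two sides, it is $-1$.

Each agent has an opinion $\sigma_i=\pm1$. At rate one it draws a lobby of $q\ge2$ distinct neighbors. Let $U_\pm=\prod_j(1\pm\sigma_j)/2$, with the product over the lobby. The generator $L$ satisfies

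$$L\sigma_i=\operatorname{avg}_{\rm lobby}\,(g-\sigma_ih), \tag{1}$$

where $g$ and $h$ depend on the type of nonconformity.

- **Independence.** With probability $p$ the agent takes a random opinion. Otherwise it follows the lobby if the lobby is unanimous. Thus $g=(1-p)(U_+-U_-)$ and $h=p+(1-p)(U_++U_-)$.
- **Anticonformity.** A unanimous lobby is opposed with probability $p$ and followed otherwise. Thus $g=(1-2p)(U_+-U_-)$ and $h=U_++U_-$. This is version II of Ref. [3]. Version I follows by a change of time scale and $p\to p/(1+p)$.

We exclude pronounced communities by assuming that every eigenvalue $\rho\ne1$ obeys

$$\rho<\frac1q\quad\text{(independence)},\qquad |\rho|<\frac1{2q}\quad\text{(anticonformity)}. \tag{2}$$

Regular and uncorrelated networks are admitted for both models, and biregular networks for independence.

The initial opinions are independent with mean $m_0$. As is usual, we let the number of agents $N$ tend to infinity before the time. We consider graphs with $o(N)$ cycles of each fixed length, such as random regular or random biregular graphs. The updates that affect an agent up to time $t$ are dominated by a finite branching process. Hence the empirical magnetization of each class at time $t$ converges in probability to its expectation $m_a(t)$ on the infinite tree with the same $d_{aa'}$ (see Ref. [14] for general results of this kind).

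From now on we work on this tree. The order parameter is $m=\langle m_a\rangle$, and the concentration is $c=(1+m)/2$. Throughout, $q$ and $Q$ are fixed and $k\ge k_0(q,Q)$. The letter $\mathcal C$ denotes constants that depend only on $q$ and $Q$.

## III. Time evolution

### A. Cumulants

Let $m_i=\mathbb E\sigma_i$, $x_i=\sigma_i-m_i$ and $x_A=\prod_{i\in A}x_i$. For a finite subtree $\tau$ with a function $f_i(\sigma_i)$ at each vertex, define

$$K_\tau[f]=\sum_{X\subset E(\tau)}(-1)^{|X|}\prod_{\tau'\in\tau\setminus X}\mathbb E\prod_{i\in\tau'}f_i . \tag{3}$$

Here $\tau'$ runs over the components left when the edges in $X$ are cut. For any set of edges $Y$, inclusion–exclusion gives

$$\sum_{X\subset E(\tau)\setminus Y}(-1)^{|X|}\prod_{\tau'\in\tau\setminus X}\mathbb E\prod_{i\in\tau'}f_i=\sum_{X\subset Y}\ \prod_{\tau'\in\tau\setminus X}K_{\tau'}[f]. \tag{4}$$

For $Y=E(\tau)$ this expresses moments through cumulants.

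If $\tau$ has an edge and $f$ is constant at a leaf, the terms of (3) cancel in pairs. On a single vertex $K[1]=1$ and $K[x]=0$. Also $x_i^2=1-m_i^2-2m_ix_i$. By multilinearity, every cumulant therefore reduces to the numbers

$$K(A)=K_\tau[x_A],\qquad |A|\ge2,$$

where $\tau$ is the smallest subtree containing $A$. We denote its number of edges by $\ell(A)$, and put $K(A)=0$ for $|A|=1$. If $|A|\le3$, or if $A$ lies within a vertex and its neighbors, every cut isolates one point of $A$. In these cases $K(A)=\mathbb Ex_A$.

### B. The hierarchy

Expanding (1) gives

$$L\sigma_i=\sum_B(\hat\alpha_{iB}-\hat\beta_{iB}x_i)\,x_B, \tag{5}$$

where $B$ runs over sets of at most $q$ neighbors of $i$. The coefficients are polynomials in $p$ and the local magnetizations. They are bounded by $\mathcal Cd_i^{-|B|}$ for complex $|p|,|m_j|\le2$. With $F_i=\hat\alpha_{i\emptyset}$ and $\lambda_i=\hat\beta_{i\emptyset}$,

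$$\dot m_i=F_i+G_i,\qquad G_i=\sum_{B\neq\emptyset}\big[\hat\alpha_{iB}K(B)-\hat\beta_{iB}K(B\cup i)\big]. \tag{6}$$

Since spins flip one at a time,

$$\frac{d}{dt}\mathbb Ex_A=\sum_{i\in A}\mathbb E\big[x_{A\setminus i}(L\sigma_i-\dot m_i)\big].$$

We insert this in (3). For each $i\in A$, the term $B=\emptyset$ together with $-\dot m_i$ contributes $-\lambda_iK(A)-G_iK_\tau[x_{A\setminus i}]$.

For $B\ne\emptyset$, put $B_0=B\setminus\tau$ and $B_1=B\cap\tau$. Group the cuts $X$ by the set $J=\{j\in B_1:ij\in X\}$. The branch of $\tau$ behind each $j\in J$ sums to its own cumulant. What remains is a tree in which the vertices of $J\cup B_0$ are attached to $i$ as leaves carrying $x$. The sum over the cuts of this tree is the left side of (4) with $Y=\{ij:j\in B\}$. On the right side of (4), cutting off one of the attached leaves gives zero, so at most $|B_1|$ edges are lost.

Consequently the coefficient of $B$ multiplies a sum of at most $\mathcal C$ products, with bounded prefactors. Each product contains at most $q+1$ cumulants, which together have at least $\ell(A)+|B_0|-|B_1|$ edges. We obtain a closed polynomial system

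$$\dot K(A)=-\sum_{i\in A}\lambda_iK(A)+\mathcal R_A . \tag{7}$$

The derivation is algebraic. Arbitrary complex values of $m_i$ and $K(A)$ define a linear functional $\mathbb E$ through (4), and the same identities hold for it.

### C. A bound for all times

Take a small $\theta>0$ and $k\ge\theta^{-q-1}$. Define

$$w(\ell)=\begin{cases}(\theta k)^{-\ell},&\ell\le3,\\ (\theta k)^{-3}\theta^{\ell-3},&\ell>3,\end{cases}\qquad \|K\|=\sup_A\frac{|K(A)|}{w(\ell(A))}.$$

The ratios $w(\ell+1)/w(\ell)$ are nondecreasing and at most $\theta$. In particular $w(\ell)w(\ell')\le w(\ell+\ell')$. We claim that for $\|K\|\le2$,

$$|\mathcal R_A|\le\mathcal C\theta\,|A|\,w(\ell),\qquad \ell=\ell(A). \tag{8}$$

First, $|G_i|\le\mathcal Cw(1)\le\mathcal C\theta$, which controls the term containing $G_i$. Terms with $B_1=\emptyset$ have an extra edge and gain a factor $\theta$. For $|B_1|=n\ge1$, the absolute values of the coefficients sum to at most $\mathcal C(\deg_\tau i/d_i)^n$, and there are two cases.

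- If $\ell\le q+3$, this sum is at most $\mathcal Ck^{-n}$, while $w(\ell-n)\le(\theta k)^nw(\ell)$.
- If $\ell>q+3$, then $w(\ell-n)\le\theta^{-q}w(\ell)$. All leaves of $\tau$ belong to $A$, so $\sum_{i\in A}\deg_\tau i\le2|A|$. These terms total at most $\mathcal C|A|\theta^{-q}k^{-1}w(\ell)$.

This proves (8).

For the actual process $\lambda_i\ge8^{-q}$. Indeed, at least half of the neighbors of $i$ have magnetizations of one sign. For $k\ge4q$ the lobby lies in that half with probability at least $4^{-q}$, and then $h$, evaluated at these magnetizations, is at least $2^{-q}$.

Now let the agents outside a large ball flip independently, with $g=0$ and $h=1$. Equations (7) and (8) remain valid, and only finitely many $K(A)$ can be nonzero. They start from zero. If $\mathcal C\theta<8^{-q}$, the vector field (7) points inward on $\|K\|=1$. Letting the ball grow, we obtain $\|K(t)\|\le1$ for all $t$ on the full tree.

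### D. Slow and fast variables

Let $g(m)$ and $h(m)$ be the values of $g$ and $h$ when all their arguments equal $m$, and set

$$\alpha_n=\frac{g^{(n)}(m)-m\,h^{(n)}(m)}{n!},\qquad \beta_n=\frac{h^{(n)}(m)}{n!},\qquad F=\alpha_0,\qquad\lambda=\beta_0 .$$

The function $F$ is the force on the complete graph. Writing $m_a=m+\mu_a$ with $\langle\mu\rangle=0$, we have

$$F_a=F+[(\alpha_1Q-\lambda)\mu]_a+O(|\mu|^2).$$

Put $\bar c=1-c$. For independence, $\alpha_1=(1-p)q(\bar cc^{q-1}+c\bar c^{q-1})$ lies in $[0,q\lambda]$. For anticonformity, $|\alpha_1|\le q(c^{q-1}+\bar c^{q-1})\le2q\lambda$. In both models $\lambda\ge2^{1-q}$. By (2), the numbers $\lambda$ and $\lambda-\alpha_1\rho$, $\rho\neq1$, are therefore bounded below by a constant $2\gamma>0$ for $(m,p)\in[-1,1]\times[0,1]$.

Collect in one vector $y$ the numbers $K(A)/w(\ell(A))$ and the coordinates of $\theta^2k\mu$ in an eigenbasis of $Q$. Sets related by a class-preserving symmetry of the tree are identified, and $y$ carries the supremum norm. Equations (6) and (7) become

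$$\dot m=F(m)+G(m,y),\qquad \dot y_\nu=n_\nu\big[-\lambda_\nu(m)y_\nu+r_\nu(m,y)\big]. \tag{9}$$

For a cumulant, $n_\nu=|A|$ and $\lambda_\nu=\lambda$. For a coordinate of $\mu$, $n_\nu=1$ and $\lambda_\nu=\lambda-\alpha_1\rho$.

For complex $|m|\le3/2$, $|p|\le2$ and $\|y\|\le2$ we have $|\mu|\le\mathcal C/(\theta^2k)\le\mathcal C\theta$. Together with (8), this gives

$$\|r\|\le\mathcal C\theta,\qquad |G|\le\mathcal C\big[(\theta k)^{-1}+(\theta^2k)^{-2}\big]. \tag{10}$$

By Cauchy's estimates, the same bounds hold for the derivatives in $y$ on $\|y\|\le1$. The inward-pointing argument now applies also to the finitely many coordinates of $\mu$. Hence $\|y(t)\|\le1$ for all $t$.

## IV. Stationary concentration

Choose a complex neighborhood $\mathcal U$ of $[-1,1]\times[0,1]$, symmetric in $m$ and independent of $k$, on which $|\lambda_\nu|\ge\gamma$. We now fix $\theta$ so small that $y\mapsto(r_\nu/\lambda_\nu)_\nu$ is a contraction of the unit ball.

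Its fixed point $y^*(m,p)$ is analytic on $\mathcal U$, as a uniform limit of analytic iterates, and $\|y^*\|\le\mathcal C\theta$. We may also assume that $\|\partial_my^*\|\le1$ on $[-1,1]\times[0,1]$ and that $r$ has Lipschitz constant at most $\gamma/2$ in $y$. The effective force is

$$\Phi(m,p)=F(m,p)+G\big(m,y^*(m,p)\big). \tag{11}$$

It is odd in $m$, by spin-flip symmetry and uniqueness of $y^*$. On $\mathcal U$ we have $\Phi-F=O(1/k)$, so the same holds for each derivative on the real rectangle.

Write $u=m^2$ and

$$W_+=\sum_j\binom q{2j}u^j,\qquad W_-=\sum_j\binom q{2j+1}u^j,\qquad W=W_--W_+ .$$

Here $W=(1-u)[(1+m)^{q-1}-(1-m)^{q-1}]/(2m)\ge0$. The function $F/m$ is affine in $p$ with negative slope. It vanishes at $p=P_0(u)$, where [3]

$$P_0=\frac{W}{W+2^{q-1}}\quad\text{(independence)},\qquad P_0=\frac12\Big(1-\frac{W_+}{W_-}\Big)\quad\text{(anticonformity)}. \tag{12}$$

By the implicit function theorem there is an analytic function $P(u)$ on $[0,1]$ such that **$\Phi$ has the sign of $m\,[P(m^2)-p]$**. Moreover $P-P_0=O(1/k)$, together with its derivatives.

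It remains to connect $\Phi$ with the dynamics. The deviation $Z=y-y^*(m(t))$ satisfies

$$\frac{d}{dt}|Z_\nu|\le n_\nu\Big(-2\gamma|Z_\nu|+\frac\gamma2\|Z\|\Big)+|\dot m|.$$

Let $z$ solve $\dot z=-\gamma z+|\dot m|$ with $z(0)=1$. Let $H$ be the supremum of $\|Z\|/z$ over a finite time interval, which is finite. The function $\max(1,H/2)\,z$ is a supersolution of each of the scalar inequalities above. Hence $H\le\max(1,H/2)$, and so $\|Z\|\le z$.

Let $\eta=O(1/k)$ be a positive Lipschitz constant of $G$ in $y$, and put $\zeta=\eta z$. The infinite hierarchy has now been reduced to

$$|\dot m-\Phi(m)|\le\zeta,\qquad \dot\zeta=-\gamma\zeta+\eta|\dot m|,\qquad\zeta(0)=\eta . \tag{13}$$

In particular $0<\zeta=O(1/k)$ at all times. With the potential $V=-\int\Phi\,dm$ and $\eta<\gamma/12$,

$$\frac{d}{dt}\Big(V+\frac{\zeta^2}{\gamma}\Big)\le-\dot m^2+\frac32|\dot m|\zeta-2\zeta^2\le-\frac14(\dot m^2+\zeta^2). \tag{14}$$

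Thus $\zeta(t)$ and $\Phi(m(t))$ are square integrable. They are also Lipschitz in $t$, so they tend to zero. The zeros of $\Phi$ are isolated, and therefore **for every $m_0$ and $p$, $m(t)$ converges to a zero $m_\infty$ of $\Phi$**. Also $y\to y^*(m_\infty)$, so by (4) all joint moments of the opinions converge. Since consensus is absorbing at $p=0$, we also get $P(1)=0$.

We need one more consequence of (13). On an interval where $|\Phi'|\le\gamma/2$, the inequality

$$2\zeta\le|\Phi(m)| \tag{15}$$

is preserved in time. Indeed, when equality holds we have $|\dot m|\le3\zeta$, and the derivative of $|\Phi|-2\zeta$ is at least $(\gamma/2-6\eta)\zeta>0$. While (15) holds, $m$ moves in the direction of $\Phi$. It cannot cross a zero of $\Phi$, because $\zeta>0$.

## V. Phase transitions

We first determine the shape of $P$ on $[0,1]$. For independence it is convenient to use

$$R(u)=\frac{2^{q-1}P(u)}{1-P(u)}=W(u)+O(1/k).$$

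The coefficient of $u^j$ in $W$ is $\binom q{2j}(q-4j-1)/(2j+1)$.

- **Anticonformity.** With $a_j=\binom q{2j}$ and $b_j=\binom q{2j+1}$,
$$W_+'W_--W_+W_-'=\sum_{i>j}(i-j)(a_ib_j-a_jb_i)u^{i+j-1}.$$
This is positive, because $b_j/a_j=(q-2j)/(2j+1)$ decreases strictly. Hence $P_0'<0$, and so $P'<0$.
- **Independence, $q\le4$.** All nonconstant coefficients of $W$, including the linear one, are negative. Again $P'<0$.
- **Independence, $q\ge6$.** Here $W'(0)>0$ and $W(1)=0<W(0)$. The coefficients of $W'$ change sign once. By Descartes' rule, $W'$ has exactly one positive zero, which is simple and lies in $(0,1)$. Hence $P$ rises to a single interior maximum and then falls.
- **Independence, $q=5$.** Here $W=4-4u^2$, so $R''=-8+O(1/k)$. If $R'(0)\le0$, then $P$ decreases. If $R'(0)>0$, it has a single interior maximum.

Next we identify the zero selected by the dynamics. Let $M(p)$ be the largest zero of $\Phi$ in $[0,1]$. We claim that the system started from consensus, $m_0=1$, converges to $M(p)$.

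By compactness it suffices to treat $p$ near a given $p_0$. Let $m_F$ be the largest zero of $F(\cdot,p_0)$ in $[0,1]$, and let $I$ be a small fixed interval around it. Since $\dot m=F+O(1/k)$, the trajectory reaches $I$ and never leaves it upward.

If $F'(m_F)<0$, then $I$ traps the trajectory and contains exactly one zero of $\Phi$, which proves the claim. This case includes $m_F=1$.

Otherwise $F'(m_F)=0$, and we choose $I$ so that $|\Phi'|\le\gamma/2$ on it. Condition (15) holds on entering $I$, because $\zeta=O(1/k)$. If $\Phi$ has a zero in $I$, the trajectory converges to the largest one. If it has none, then $m_F>0$, so $m_F^2$ is the interior maximum point of $P_0$. In that case $F<0$ on $(0,m_F)$ and $F'(0)<0$. The trajectory leaves $I$ downward and converges to $0$, as in the first case. This proves the claim.

Finally, suppose that $p>P(0)$. For $m_0=0$, symmetry gives $m(t)=0$, and $\zeta(t)\to0$. The solution at finite times depends continuously on $m_0$. For small $|m_0|$ the pair $(m,\zeta)$ therefore comes close to $(0,0)$, which is a strict local minimum of the Lyapunov function in (14). It follows that $m(t)\to0$.

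We have proved the following classification for all networks satisfying (2) with $k\ge k_0(q,Q)$.

- **The transition is continuous** for anticonformity with any $q$, for independence with $q\le4$, and for independence with $q=5$ and $R'(0)<0$. The critical point is $p^*=P(0)$. For $p\ge p^*$ every $m_0$ leads to $m_\infty=0$. As $p\uparrow p^*$,
$$M(p)\sim\big[(p^*-p)/|P'(0)|\big]^{1/2}.$$
- **The transition is discontinuous** for independence with $q\ge6$, and with $q=5$ and $R'(0)>0$. Let $u_*$ be the maximum point of $P$. At $p=P(u_*)$ the order parameter $M$ jumps from $\sqrt{u_*}>0$ to zero. For $P(0)<p<P(u_*)$ there is hysteresis: consensus leads to an ordered state, while a small initial bias leads to disorder.

If $q=5$ and $R'(0)=0$ exactly, the transition is tricritical, and $M$ vanishes as $(p^*-p)^{1/4}$. It remains to compute $R'(0)$.

## VI. Landau description

### A. The force to second order

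At the fixed point $y^*$ we have $\mu=O(1/k)$ and $K(A)=O(k^{-\min(\ell(A),3)})$, uniformly on $\mathcal U$. All remainders below are therefore analytic and uniformly bounded, and may be differentiated. The symbol $\simeq$ denotes equality up to $O(k^{-3})$.

Put $v=1-m^2$ and $\xi_i=\sigma_i-m=x_i+\mu_i$. Equation (1) reads

$$L\sigma_i=\sum_{n=0}^q(\alpha_n-\beta_n\xi_i)\operatorname{avg}_{|B|=n}\xi_B .$$

After squares are reduced and (4) is applied, the order of each term can be read off. A factor $1/k$ comes from each $\mu$, from each edge of a cumulant (up to three), and from each prescribed neighbor that $B$ must contain.

For a path $j-i-l$, define

$$C_{ij}=\mathbb Ex_ix_j,\qquad S=\mathbb Ex_jx_l,\qquad D=\mathbb Ex_jx_ix_l .$$

In the first and third formulas below only $B=\emptyset,\{j\},\{l\},\{j,l\}$ contribute. In the other two only $B=\emptyset,\{i\}$ contribute. With $\dot m_i$ standing for $\mathbb EL\sigma_i$,

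$$\begin{aligned}
\mathbb E[x_jL\sigma_i]\simeq{}&-\lambda C_{ij}+\alpha_1e_i(v-2m\mu_j)-\beta_1e_i(v\mu_i-2mC_{ij})\\
&+\operatorname{avg}_{l\ne j}\big[\alpha_1S-\beta_1(D+\mu_lC_{ij})+2e_iv(\alpha_2\mu_l-\beta_2C_{il})\big],\\
\mathbb E[x_lL\sigma_j]\simeq{}&-\lambda S+\alpha_1e_jC_{il},\\
\mathbb E[x_jx_l(L\sigma_i-\dot m_i)]\simeq{}&-\lambda D-\beta_1ve_i(C_{ij}+C_{il})+2\alpha_2v^2e_i^2,\\
\mathbb E[x_ix_l(L\sigma_j-\dot m_j)]\simeq{}&-\lambda D-2m\alpha_1e_jC_{il}.
\end{aligned}\tag{16}$$

The fixed-point equation for each of $C_{ij}$, $S$ and $D$ says that the sum of the corresponding expressions over its two or three sites is zero. The force itself is

$$\Phi\simeq F-\beta_1\langle C_{ij}+\mu_i\mu_j\rangle+\alpha_2\langle S+\mu_j\mu_l\rangle-\beta_2\langle D+2\mu_jC_{il}\rangle . \tag{17}$$

The brackets now also average over the neighbors $j\ne l$ of $i$. Within the stated error, their classes are independent $Q$-steps from the class of $i$.

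At leading order, (16) gives

$$C_{ij}=\tfrac12 b\,(e_i+e_j),\qquad b=\alpha_1v/\lambda .$$

Its average over $j$ is $\bar C=b\sum_\rho\omega\, e^{(\rho)}$, where $\omega=(1+\rho)/2$. To the same order, the equation for $\mu$ is $(\lambda-\alpha_1Q)\mu=-\beta_1(\bar C-\langle\bar C\rangle)$. Therefore

$$\mu=-\sum_\rho\kappa\, e^{(\rho)}+O(k^{-2}),\qquad \kappa=\frac{\beta_1b\,\omega}{\lambda-\alpha_1\rho}\ \ (\rho\ne1),\qquad\kappa=0\ \ (\rho=1).$$

We substitute these expressions into the second-order terms and average. By reversibility, $\langle\mathbb E[x_jL\sigma_i]\rangle=0$. We obtain

$$\langle S\rangle\simeq\sum_\rho s_\rho S_\rho,\qquad\langle D\rangle\simeq\sum_\rho s_\rho D_\rho,\qquad\langle C_{ij}\rangle\simeq b\varepsilon+\sum_\rho s_\rho C_\rho,$$

where

$$\begin{aligned}
\lambda S_\rho&=\alpha_1b\rho\omega,\\
\lambda D_\rho&=\tfrac23\big(\alpha_2v^2-\beta_1vb\omega-2m\alpha_1b\rho\omega\big),\\
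\lambda C_\rho&=\alpha_1S_\rho-\beta_1D_\rho+2(m\beta_1-\beta_2v)b\omega+\kappa\big[\beta_1v+\rho(2m\alpha_1+\beta_1b\omega-2\alpha_2v)\big].
\end{aligned}$$

Equation (17) becomes

$$\begin{aligned}
\Phi&\simeq F-\varepsilon\beta_1b+\sum_\rho s_\rho\Phi_\rho,\\
\Phi_\rho&=-\beta_1(C_\rho+\rho\kappa^2)+\alpha_2(S_\rho+\rho^2\kappa^2)-\beta_2(D_\rho-2\rho\kappa b\omega).
\end{aligned}\tag{18}$$

This formula holds for both models and every $q$.

### B. Independence with $q=5$

We multiply $g$ and $h$ by $16/(1-p)$, which multiplies (18) by the same factor. With $R=16p/(1-p)$,

$$\lambda=R+1+10u+5u^2,\qquad F/m=4-4u^2-R,$$

$$\alpha_1=5v(1+3u),\quad\alpha_2=20mv,\quad\beta_1=20m(1+u),\quad\beta_2=10(1+3u).$$

We solve $\Phi/m=0$ and drop terms of relative order $u^2$, which do not affect $R'(0)$. At first order $\lambda=5(1+2u)-20\varepsilon$. Hence

$$\varepsilon\beta_1b/m\simeq20\varepsilon+80\varepsilon^2(1-2u).$$

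The term of order $\varepsilon$ does not depend on $u$. This is why the second order is needed.

In $\Phi_\rho$ we may put $\lambda=\alpha_1=5(1+2u)$ and $b=v$. Let $\varphi=(1+\rho)/(1-\rho)$ for $\rho\neq1$, and $\varphi=0$ for $\rho=1$. Then

$$\begin{aligned}
\kappa&=2m\varphi(1-2u),\qquad S_\rho=\rho\omega(1-u),\\
D_\rho&=\tfrac43m\big[2-2\omega-\rho\omega+u(6\omega+\rho\omega-10)\big],\\
C_\rho&=(\rho-4)\omega+u\big[\tfrac13(68\omega+13\rho\omega-32)+4\varphi(2-3\rho+2\rho\omega)\big],
\end{aligned}$$

and

$$\frac{\Phi_\rho}{m}=\tfrac{40}{3}(8\omega+\rho\omega-2)+40\varphi\rho\omega+\tfrac{40}{3}u\big[20-28\omega-9\rho\omega-6\varphi(2-\rho+2\rho^2)\big].$$

The eigenvalue $\rho=1$, combined with the term $160\varepsilon^2u$ coming from $-\varepsilon\beta_1b/m$, contributes $(160-680/3)\varepsilon^2=-\tfrac{200}{3}\varepsilon^2$ to $R'(0)$. Adding the other eigenvalues gives the criterion

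$$\boxed{\;R'(0)=\Gamma+O(k^{-3}),\qquad \Gamma=\frac{20}{3}\Big[\sum_{\rho\ne1}s_\rho\,\chi(\rho)-10\,\varepsilon^2\Big],\;} \tag{19}$$

where

$$\chi(\rho)=40-\frac{(1+\rho)(52-31\rho+15\rho^2)}{1-\rho}.$$

The transition is continuous if $\Gamma<-\mathcal Ck^{-3}$ and discontinuous if $\Gamma>\mathcal Ck^{-3}$. Two families of networks show that both cases occur.

- **Regular and uncorrelated networks.** We have $\chi<0$ on $[0,1/5)$. Thus $\Gamma\le-\frac{200}{3}\varepsilon^2$ whenever $Q$ has no negative eigenvalue. Since $\varepsilon\ge\min_a\pi_a/k$, the transition is continuous. Its exponent is $1/2$, in place of the value $1/4$ on the complete graph.
- **Biregular networks.** Here $\chi(-1)=40$, $\varepsilon=(k_1^{-1}+k_2^{-1})/2$ and $s_{-1}=(k_1^{-1}-k_2^{-1})^2/4$. Therefore
$$\Gamma=\frac{50}{3}\,\frac{(k_2-3k_1)(3k_2-k_1)}{k_1^2k_2^2}. \tag{20}$$
Hence there is an absolute constant $C_0$ such that, for all sufficiently large $k_1\le k_2$, **the transition is continuous if $k_2\le3k_1-C_0$ and discontinuous if $k_2\ge3k_1+C_0$**.

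For example, when $n$ is large, the $8n$-regular network has a continuous transition. The biregular network with degrees $5n$ and $20n$ has the same mean degree and a discontinuous transition.

The discontinuity is weak. When $\Gamma$ is positive and of order $k^{-2}$, the estimate $R''=-8+O(1/k)$ shows that the jump of $M$ is asymptotic to $\sqrt{\Gamma/8}$. The width of the hysteresis loop in the variable $R$ is asymptotic to $\Gamma^2/16$.

### C. Comparison with the pair approximation

Equation (18) also gives the point $P(0)$ for every $q$. For anticonformity,

$$p^*=\frac{q-1}{2q}(1-q\varepsilon)+O(k^{-2}),$$

which agrees to this order with the pair approximation [8].

For independence, we rescale $g$ and $h$ by $2^{q-1}/(1-p)$. As $m\to0$,

$$\alpha_1\to q,\qquad\beta_2\to\tbinom q2,\qquad\beta_1/m\to2\tbinom q2,\qquad\alpha_2/m\to(q-3)\tbinom q2 .$$

On an uncorrelated network this yields

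$$\frac{R(0)}{q-1}\simeq1-q\varepsilon+\frac q6\Big[(9q-q^2-16)\varepsilon^2+(q-1)(7-q)s_0\Big]. \tag{21}$$

The pair approximation [4] gives instead

$$\Big(\frac{1-2\varepsilon}{1-\varepsilon}\Big)^q=1-q\varepsilon+\frac{q(q-3)}2\varepsilon^2+O(\varepsilon^3).$$

It is thus exact at first order. At second order it misses the dependence on the variance $s_0$ of the inverse degree. It also fails at this order on regular networks for every integer $q$, because the difference is proportional to $q^2-6q+7$.

As a check on the calculation, take a regular network with $q=5$ and replace $D$ in (16) and (17) by its pair-approximation value $-2mC_{ij}^2/v$. One obtains $R'(0)\simeq-160\varepsilon^2$, which also follows from Eqs. (29) and (31) of Ref. [4]. The exact value is $-\frac{200}{3}\varepsilon^2$ at this order.

## VII. Conclusions

We have determined the order of the transition in the noisy $q$-voter model on sparse equitable networks of large degree, for the stochastic process itself. The contrast between independence and anticonformity found in Ref. [3] persists, and so does the classification for $q\ne5$. For $q=5$ the order depends on the degree correlations through Eq. (19). On biregular networks it changes when the ratio of the degrees passes three.

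The results have definite limits. We have not estimated $k_0(q,Q)$, and the criterion leaves the order open when $|\Gamma|=O(k^{-3})$. The proof does not cover small degrees, lattices, or networks with independently drawn degrees. Because $N\to\infty$ is taken first, we locate the two ends of the hysteresis loop. We do not locate the point inside it at which a finite system gives the two phases equal weight.

## References

[1] C. Castellano, S. Fortunato and V. Loreto, Rev. Mod. Phys. **81**, 591 (2009).

[2] C. Castellano, M. A. Muñoz and R. Pastor-Satorras, Phys. Rev. E **80**, 041129 (2009).

[3] P. Nyczka, K. Sznajd-Weron and J. Cisło, Phys. Rev. E **86**, 011105 (2012).

[4] A. Jędrzejewski, Phys. Rev. E **95**, 012307 (2017); arXiv:1607.07307.

[5] A. F. Peralta, A. Carro, M. San Miguel and R. Toral, Chaos **28**, 075516 (2018).

[6] A. R. Vieira, A. F. Peralta, R. Toral, M. San Miguel and C. Anteneodo, Phys. Rev. E **101**, 052131 (2020).

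[7] A. Abramiuk-Szurlej, A. Lipiecki, J. Pawłowski and K. Sznajd-Weron, Sci. Rep. **11**, 17719 (2021).

[8] A. Jędrzejewski and K. Sznajd-Weron, Phys. Rev. E **105**, 064306 (2022).

[9] J. P. Gleeson, Phys. Rev. X **3**, 021004 (2013).

[10] P. Zwiernik and J. Q. Smith, Bernoulli **18**, 290 (2012).

[11] T. Paul, M. Pulvirenti and S. Simonella, Arch. Ration. Mech. Anal. **231**, 285 (2019).

[12] Y. Kanoria and A. Montanari, Ann. Appl. Probab. **21**, 1694 (2011).

[13] M. E. J. Newman and T. Martin, Phys. Rev. E **90**, 052824 (2014).

[14] A. Ganguly and K. Ramanan, arXiv:2205.01587.
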